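\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{Coinvariants of Hamiltonian vector fields on Jacobi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\mfv}{\mathfrak{v}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\even}{\mathrm{even}}
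\newcommand{\HP}{\mathsf{HP}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
\newcommand{\Sym}{\operatorname{\mathsf{Sym}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\begin{abstract}
  We prove that the coinvariants of functions on a smooth affine Jacobi
  variety under Hamiltonian flow are finite-dimensional whenever the
  leaves of even dimension are finite in number. No condition is placed
  on the contact leaves, which may move in families. The hypothesis is
  equivalent to the holonomicity of the $\caD$-module of Etingof and
  Schedler, and also to the finite-dimensionality of the coinvariants
  of every affine open subset. We answer their question about the
  support of this module: it is the closure of the even leaves if the
  variety is smooth, but not in general. When there are finitely many
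  leaves, we determine the support from the Poisson traces on
  transverse slices. The proofs rest on a nilpotency and rationality
  theorem for smooth Poisson germs whose Liouville vector field is
  tangent to all symplectic leaves.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Hamiltonian flow on Jacobi schemes}
We work over an algebraically closed field $\bk$ of characteristic zero.
A \emph{Jacobi structure} \cite{Kir,Lic} on an affine scheme $X$ of
finite type consists of a bivector field $\pi$ and a vector field $u$
for which
\[
\{f,g\} := \pi(df,dg) + f\,u(g) - g\,u(f)
\]
is a Lie bracket on $\cO_X$. Poisson structures ($u=0$) and contact
forms give the basic examples. The Hamiltonian vector fields
$\xi_f := \pi(df,-)+fu$ form a Lie algebra $H(X)$, which serves in
\cite{ES} as the global, singular version of Cartan's contact series.
For $\lambda \in \bk$, put
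\[
\xi_f^\lambda := \xi_f - \lambda\, u(f), \qquad
C_\lambda(X) := \cO_X \Big/ \sum_{f \in \cO_X} \xi_f^\lambda(\cO_X).
\]
Thus $C_0(X)$ is the space of coinvariants $(\cO_X)_{H(X)}$. Since
$\xi^1_f=\{f,-\}$, the space $C_1(X)$ is the abelianization of the Lie
algebra $\cO_X$. Following \cite{ES}, we view $C_\lambda(X)$ as the
underived direct image to a point of the right $\caD$-module
\[
M_\lambda(X) := \Bigl(\sum_f \xi_f^\lambda \cdot \caD_X\Bigr)
\Big\backslash \caD_X.
\]
In particular, $C_\lambda(X)$ is finite-dimensional if $M_\lambda(X)$ is
holonomic.

The \emph{rank} at $x \in X$ is the dimension of
$H(X)|_x = \im \pi_x + \bk u_x$. Let $X_i$ be the locus of rank $i$, and
$X_\even$ the closure of the union of the $X_i$ with $i$ even. Leaves of
even dimension are locally conformally symplectic, and those of odd
dimension are contact. We say that $X$ has \emph{finitely many even
leaves} if $\dim X_i \leq i$ for every even $i$; this means that the
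locus of even rank is a finite union of leaves. Our main result is the
following.

\begin{theorem}\label{t:main}
  Let $X$ be a smooth affine Jacobi variety, and suppose that $\lambda$
  is not a rational number $\leq -1$.
  \begin{enumerate}
  \item[(a)] The support of $M_\lambda(X)$ is $X_\even$.
  \item[(b)] The following are equivalent:
    \begin{itemize}
    \item[(i)] $X$ has finitely many even leaves;
    \item[(ii)] $M_\lambda(X)$ is holonomic;
    \item[(iii)] $C_\lambda(U)$ is finite-dimensional for every affine
      open $U \subseteq X$.
    \end{itemize}
  \end{enumerate}
\end{theorem}

Both parts fail at every excluded value of $\lambda$ (Example
\ref{ex:lambda}).

A contact leaf has no invariant volume form, but its infinitesimal
neighborhoods can have invariant distributions. To prove the theorem we
must control these to all orders. Transverse to a contact leaf there is
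a Poisson germ with a vector field $Z$ rescaling the bracket, which we
call the \emph{slice} (\S \ref{ss:odd}). Its cotangent space at the
origin is a Lie algebra $\mfg_x$, and we call the eigenvalues of $Z$ on
$\mfg_x$ the \emph{weights} at $x$. The geometric fact behind part (a)
is:

\begin{theorem}\label{t:weights}
  Let $X$ be a smooth Jacobi variety whose rank is odd on a neighborhood
  of $x$. Then $\mfg_x$ is nilpotent, and the weights at $x$ are
  nonpositive rational numbers.
\end{theorem}

Part (b) needs a version of this with parameters, Theorem
\ref{t:local}. Singular varieties behave differently:

\begin{theorem}\label{t:sing}
  \begin{enumerate}
  \item[(a)] Let $X$ be an affine Jacobi scheme with finitely many
    leaves, and $\lambda \in \bk$. The support of $M_\lambda(X)$ is the
    union of $X_\even$ and the closures of those leaves of odd dimension
    $2k-1$ whose slice has a nonzero Poisson trace of weight
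    $k+\lambda$.
  \item[(b)] There is a normal affine Jacobi threefold of everywhere odd
    rank with $C_0(X) \neq 0$. There is such a fourfold with $C_0(X)$
    infinite-dimensional.
  \end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}
Etingof and Schedler proved holonomicity for Poisson varieties with
finitely many leaves in \cite{ESdm}, and for arbitrary Lie algebras of
vector fields with finitely many leaves in \cite{ES}; see \cite{ESsurv}
for a survey. They also showed that holonomicity forces the
incompressible leaves to be finite in number. This necessary condition
is not sufficient in general, even on a smooth variety
\cite[\S 2.4]{ES}. It is sufficient for all vector fields, and for the
Hamiltonian vector fields of a Poisson structure or a top polyvector
field \cite[\S 3]{ES}, which accounts for three of the four Cartan
series. For a Jacobi structure the incompressible leaves are the even
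ones. So Theorem \ref{t:main}(b) supplies the fourth case on smooth
varieties, and Theorem \ref{t:sing}(b) shows that, in contrast with the
other three, it does not extend to singular ones.

At the end of \cite[\S 3.3]{ES} it is asked whether the support of
$M_0(X)$ always equals $X_\even$ and, if not, whether $M_0(X)$ can be
nonzero when the rank is everywhere odd. Theorems \ref{t:main}(a) and
\ref{t:sing} answer both questions. For a different object, the complex
of $\caD$-modules computing Poisson cohomology \cite{PS}, a criterion of
the same shape as Theorem \ref{t:main}(b) was conjectured in
\cite[Conjecture 4.15]{MPS}.

The scope of these results is limited to the contact series. In the
singular case they reduce the problem to Poisson traces, and we make no
progress on the harder problem of computing those in general.

\subsection{Outline of the paper}
In \S \ref{s:gen} we show that a failure of holonomicity is always
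visible on a quotient module, and deduce, for any Lie algebra of vector
fields, that holonomicity is equivalent to finite-dimensionality on all
affine open subsets. In \S \ref{s:local} we compute $M_\lambda(X)$ in
formal neighborhoods, using the splitting theorem of Dazord,
Lichnerowicz and Marle \cite{DLM}. The main argument is in \S
\ref{s:smooth}, where we produce even leaves from the coordinates of
highest weight on a slice, after a reduction to a Cartan subalgebra of
$\mfg_x$. Finally, \S \ref{s:sing} treats singular schemes and gives the
counterexamples.

\section{General theory}\label{s:gen}
All $\caD$-modules are right modules. If $X \subseteq \bA^n$ has ideal
$I_X$, they are $\caD_{\bA^n}$-modules supported on $X$, and
$\caD_X := I_X\caD_{\bA^n}\backslash\caD_{\bA^n}$. For a set $\mfv$ of
differential operators of order $\leq 1$ on $X$, let
$M(X,\mfv) := \mfv\cdot\caD_X\backslash\caD_X$. We write $e$ for its
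canonical generator, and for the image of that generator in any
quotient. The underived direct image to a point is denoted by $H_0(X,-)$,
so that $H_0(X,M(X,\mfv)) = \cO_X/\mfv(\cO_X)$. For a closed point $x$,
let $\hat M_x := M\otimes_{\cO_{\bA^n}}\hat\cO_{\bA^n,x}$. By faithful
flatness this is nonzero exactly when $x \in \supp M$.

We use the terminology of \cite[\S 2.1]{ES}. A subvariety is
\emph{invariant} if the vector fields under consideration (the symbols
of $\mfv$) are tangent to it. An irreducible invariant subvariety is
\emph{degenerate} if its dimension exceeds its generic rank. The loci
$X_i$ are locally closed and invariant, and if $\dim X_i \leq i$, then
$X_i$ is smooth and its connected components are leaves
\cite[Proposition 2.6 and Corollary 2.7]{ES}.

\subsection{Localization of $M_\lambda(X)$}
The next identity is a twisted form of the one in \cite[\S 4.1]{ES}.

\begin{lemma}\label{l:gens}
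  Let $x_1,\ldots,x_n$ be coordinates on the ambient space of a Jacobi
  scheme, let $f$ be a function of them, and put
  $f_i := \partial f/\partial x_i$. Then
  \[
  \xi_f^\lambda = \xi_1^\lambda\circ\Bigl(f-\sum_i x_if_i\Bigr)
  + \sum_i \xi^\lambda_{x_i}\circ f_i.
  \]
\end{lemma}
\begin{proof}
  Both sides have symbol $\pi(df,-)+fu$. Since
  $\sum_i\pi(dx_i,df_i)=0$, both send $1$ to $-\lambda u(f)$.
\end{proof}

This applies to regular functions on open subsets and to formal power
series alike. Hence $M_\lambda(X)|_U = M_\lambda(U)$ for affine open $U$,
and the completion of $M_\lambda(X)$ can be computed from the constant
Hamiltonian and any system of formal coordinates.

\subsection{Subvarieties carrying a quotient}
\begin{definition}
  An irreducible locally closed subvariety $W \subseteq X$ \emph{carries
  a quotient} of $M$ if, for some open $U$ meeting $W$, a quotient of
  $M|_U$ has support $W\cap U$.
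\end{definition}

For example, every irreducible component of $\supp M$ does. If $W$
carries a quotient $N$ of $M(X,\mfv)$, then $W$ is invariant. Indeed, if
a function $a$ kills $e\in N$, then so does $[\theta,a]$ for every
$\theta\in\mfv$, and the radical of an invariant ideal is invariant
\cite{Sei}. If $W$ is not degenerate, then, generically along $W$, the
singular support of $N$ lies in the conormal bundle of $W$, so $N$ is
holonomic there.

The following is a form of the inductive argument in \cite[\S 2.9]{ES}.

\begin{lemma}\label{l:nonhol}
  Let $M$ be a coherent $\caD$-module on $X$ which is not holonomic.
  There are an affine open $U\subseteq X$ and a quotient $N$ of $M|_U$
  whose support $W$ is smooth and irreducible, such that $N$ is not
  holonomic near any point of $W$.
\end{lemma}
\begin{proof}
  Among all open $U$ and nonholonomic quotients $N$ of $M|_U$, choose a
  pair with $\dim\supp N$ minimal. Let $U'\subseteq U$ be the largest
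  open subset on which $N$ is holonomic. A holonomic submodule of the
  restriction of a coherent module to an open subset extends to a
  holonomic submodule \cite[Proposition 3.1.7]{HTT}. So there is a
  holonomic $N'\subseteq N$ with $N/N'$ supported on $U\setminus U'$. As
  $N/N'$ is not holonomic, minimality shows that $U\setminus U'$
  contains an irreducible component of $\supp N$. Now shrink $U$ around
  a general point of that component.
\end{proof}

\subsection{A converse to finite-dimensionality}
Finite-dimensionality of the coinvariants does not by itself imply
holonomicity \cite[\S 2.3]{ES}. It does if required locally, by a
variation on the usual criterion for holonomicity in terms of fibers
\cite[\S 3.3]{HTT}.

\begin{proposition}\label{p:converse}
  A coherent $\caD$-module $M$ on $X$ is holonomic if and only if
  $H_0(U,M|_U)$ is finite-dimensional for every affine open
  $U\subseteq X$.
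\end{proposition}
\begin{proof}
  Direct images of holonomic modules are holonomic, which gives one
  implication. Suppose that $M$ is not holonomic, and take $U$, $N$, $W$
  as in Lemma \ref{l:nonhol}. By Kashiwara's equivalence we regard $N$
  as a coherent $\caD_W$-module. Apply generic freeness to the
  associated graded module of a good filtration. After shrinking $U$, we
  find that $N$ is a direct sum of vector bundles on $W$. The total rank
  is infinite, since an $\cO$-coherent module is holonomic. So
  $N/N\mfm_w$ is infinite-dimensional for every $w\in W$.

  Fix $w$, and shrink $U$ so that $\mfm_w\subseteq\cO_W$ is generated by
  $g_1,\ldots,g_c\in\cO_U$, where $c=\dim W$. Let $g:=g_1\cdots g_c$ and
  $U_g:=\{g\neq0\}$. The left $\caD_W$-module $\cO_W[g^{-1}]$ surjects
  onto $H^c_w(\cO_W)\cong\caD_W/\caD_W\mfm_w$. We obtain surjections
  \[
  H_0(U_g,M|_{U_g})\twoheadrightarrow N\otimes_{\caD_W}\cO_W[g^{-1}]
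  \twoheadrightarrow N/N\mfm_w. \qedhere
  \]
\end{proof}

\section{Local structure of Jacobi schemes}\label{s:local}
\subsection{The case of even rank}
For $\lambda=0$ the next statement is contained in \cite[\S 2.5 and \S
3.3]{ES}.

\begin{proposition}\label{p:even}
  Let $X$ be an affine Jacobi scheme, $\lambda\in\bk$, and $W\subseteq X$
  an irreducible closed invariant subvariety of even generic rank $r$.
  Then $W\subseteq\supp M_\lambda(X)$. If $\dim W>r$, then
  $M_\lambda(X)$ is not holonomic.
\end{proposition}
\begin{proof}
  The Jacobi structure restricts to $W$, and $M_\lambda(W)$ is a
  quotient of $M_\lambda(X)$. So we may take $X=W$. Let $x$ be a smooth
  point of rank $r$. Near $x$ we have $u=\pi(\phi,-)$ for a one-form
  $\phi$.

  Add a formal coordinate $s$. Since
  $[\xi_f^1,\xi_g^1]=\xi^1_{\{f,g\}}$, the vector fields
  $\xi_f+u(f)\partial_s$ are closed under the bracket. They span the
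  vectors $\pi(\alpha,-)+cu+\alpha(u)\partial_s$, where $\alpha$ is a
  covector and $c$ a scalar. If $\pi(\alpha,-)+cu=0$, then pairing with
  $\phi$ gives $\alpha(u)=0$. So the span is an integrable subbundle of
  rank $r$ which does not contain $\partial_s$ at the origin. By the
  formal Frobenius theorem it is tangent to a hypersurface $s=\psi$,
  with $\psi\in\hat\cO_{X,x}$ vanishing at $x$. That is,
  $\xi_f(\psi)=u(f)$ for all $f$; in particular $u(\psi)=0$ and
  $\pi(d\psi,-)=-u$. It follows that
  \[
  \xi_f^\lambda=e^{\lambda\psi}\circ\xi_f\circ e^{-\lambda\psi},\qquad
  \xi_{e^\psi f}=e^\psi\pi(df,-),\qquad
  \{e^\psi f,e^\psi g\}=e^{2\psi}\pi(df,dg).
  \]
  The first identity shows that the completion of $M_\lambda(X)$ at $x$
  does not depend on $\lambda$, up to isomorphism. The others show that
  $e^\psi\pi$ is a Poisson structure of constant rank $r$ with the same
  Hamiltonian vector fields as $(\pi,u)$. In Darboux coordinates the
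  completion is therefore the quotient of $\hat\caD_x$ by the right
  ideal generated by $\partial_1,\ldots,\partial_r$. So
  $M_\lambda(X)/M_\lambda(X)\mfm_x$ is isomorphic to the space of
  polynomials in $\dim W-r$ variables. It is nonzero, and if $\dim W>r$
  it is infinite-dimensional, which is impossible for a holonomic
  module.
\end{proof}

\subsection{The case of odd rank}\label{ss:odd}
A \emph{Liouville vector field} on a Poisson scheme $(Y,\pi_Y)$ is a
vector field $Z$ such that $Z-1$ is a derivation of the bracket, i.e.,
$L_Z\pi_Y=-\pi_Y$. Given one, and an integer $k\geq1$, the formulas
\begin{equation}\label{e:model}
  u=\partial_t,\qquad
  \pi=\pi_Y+\sum_{i=1}^{k-1}\partial_{p_i}\wedge\partial_{q_i}
  +\partial_t\wedge\Bigl(Z+\sum_{i=1}^{k-1}p_i\partial_{p_i}\Bigr)
\end{equation}
define a Jacobi structure on $\bA^{2k-1}\times Y$ \cite{DLM}. The
Jacobi identity can be checked on $1$, $t$, and functions independent of
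$t$. We may also replace the $t$-line by $\bG_m$, and $\partial_t$ by
$\tau\partial_\tau$.

\begin{definition}
  A \emph{slice} is a scheme $Y=\Spec B$, where $(B,\mfm_B)$ is a
  complete local Noetherian Poisson $\bk$-algebra with residue field
  $\bk$, together with a Liouville vector field $Z$, such that
  $\{B,B\}+Z(B)\subseteq\mfm_B$. Its \emph{weights} are the eigenvalues
  of $Z$ on the Lie algebra $\mfm_B/\mfm_B^2$. It is \emph{smooth} if
  $B$ is a power series ring.
\end{definition}

Part (a) below is the formal version of the splitting theorem of
\cite{DLM} (see also \cite{Sch}). We include the proof because we need
it for singular schemes.

\begin{proposition}\label{p:split}
  Let $x$ be a point of rank $2k-1$ of a Jacobi scheme $X$.
  \begin{enumerate}
  \item[(a)] There is a slice $(Y,Z)$ and an isomorphism
    $\hat\cO_{X,x}\cong B[\![t,p_1,q_1,\ldots,p_{k-1},q_{k-1}]\!]$ under
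    which the Jacobi structure is \eqref{e:model}.
  \item[(b)] The right ideal defining the completion of $M_\lambda(X)$
    at $x$ is generated by
    \begin{equation}\label{e:ideal}
      \partial_t,\quad\partial_{p_i},\quad\partial_{q_i},\quad
      \pi_Y(db,-)\ \ (b\in B),\quad Z-k-\lambda.
    \end{equation}
    The symbols of these operators span the same $\hat\cO_{X,x}$-module
    as $H(X)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) We use Zariski's lemma \cite[Theorem 30.1]{Mat}: if $\delta$ is a
  derivation of a complete local $\bk$-algebra $A$, and $t\in\mfm_A$
  satisfies $\delta(t)=1$, then $A=(\ker\delta)[\![t]\!]$. Such a $t$
  exists as soon as $\delta(t_0)$ is a unit for some $t_0\in\mfm_A$:
  apply the lemma to $\delta/\delta(t_0)$ and integrate
  $dt_0/\delta(t_0)$.

  As the rank is odd, $u_x\neq0$. So $\hat\cO_{X,x}=A'[\![t]\!]$, with
  $A'=\ker u$ and $u=\partial_t$. Since $u=\{1,-\}$ is a derivation of
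  the bracket, $A'$ is a Poisson algebra, and it is stable under
  $\{t,-\}$. On $A'$ we have $Z':=\pi(dt,-)=\{t,-\}+1$. Thus $Z'$ is a
  Liouville vector field, and $\pi=\pi_{A'}+\partial_t\wedge Z'$. The
  condition on the rank says that $\pi_{A'}$ has rank $2k-2$ at the
  origin and that its image there contains $Z'$.

  Next we apply Weinstein's splitting argument \cite{Wei}. If $p$ is in
  the maximal ideal and $\{p,-\}$ does not vanish at the origin, choose
  $q$ with $\{p,q\}=1$, and apply Zariski's lemma to the commuting
  derivations $\{p,-\}$ and $\{-,q\}$. Repeating this gives
  $A'=B[\![p_i,q_i]\!]$, where $B$ is the Poisson centralizer of the
  Darboux coordinates $p_i,q_i$, and $\{B,B\}\subseteq\mfm_B$.

  Put $\eta:=Z'-\sum_i p_i\partial_{p_i}$. For any two Darboux
  coordinates $y,y'$ we have $\{\eta(y),y'\}+\{y,\eta(y')\}=0$. By the
  Poincar\'e lemma over $B$, there is $h\in\mfm_{A'}$ with
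  $\{h,y\}=-\eta(y)$ for all such $y$. Replacing $t$ by $t+h$ adds
  $\{h,-\}$ to $Z'$. After doing so, $Z'(p_i)=p_i$ and $Z'(q_i)=0$.
  Hence $Z'$ preserves $B$, and we set $Z:=Z'|_B$. It vanishes at the
  origin, because there $Z'$ lies in the image of $\pi_{A'}$.

  (b) By Lemma \ref{l:gens}, we need only the Hamiltonians $1$, $t$, and
  $g\in A'$. They give
  \[
  \xi_1^\lambda=\partial_t,\qquad
  \xi_g^\lambda=\pi_{A'}(dg,-)+\partial_t\circ(g-Z'(g)),\qquad
  \xi_t^\lambda=Z+\sum_i\partial_{p_i}\circ p_i+\partial_t\circ t-k-\lambda.
  \]
  Both assertions follow.
\end{proof}

We call any such $(Y,Z)$ a slice at $x$.

\subsection{Isotropy Lie algebras}\label{ss:isotropy}
From here until \S \ref{s:sing}, $X$ is smooth. For a point $y$ of odd
rank, not necessarily closed, let $\mfg_y$ be the space of covectors at
$y$ annihilating $H(X)$. In local coordinates, \'etale or formal, set
\[
\Bigl[\sum_i a_i\,dx_i,\ \sum_j b_j\,dx_j\Bigr]
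:=\sum_{i,j}a_ib_j\,d\bigl(\pi(dx_i,dx_j)\bigr)\big|_y.
\]
This is independent of the coordinates, since $\mfg_y\subseteq\ker\pi_y$.
At a closed point $x$, formula \eqref{e:model} identifies $\mfg_x$ with
$\mfm_B/\mfm_B^2$. So the $\mfg_y$ form a vector bundle of Lie algebras
on each $X_i$ with $i$ odd.

By the \emph{Cartan rank} of a Lie algebra we mean the least dimension of
the generalized kernel of $\ad a$. An element $a$ attaining it is
\emph{regular}, and the generalized kernel is then a nilpotent
subalgebra \cite[Chapter III]{Jac}. The Cartan rank is read off from the
lowest nonzero coefficient of the generic characteristic polynomial of
$\ad$. Hence it is unchanged by field extensions, and in a family over an
irreducible variety it is constant on a dense open subset.

Let $W\subseteq X$ be irreducible and invariant, of generic rank $2k-1$.
Call $x\in W$ \emph{general} if, near $x$, the variety $W$ is smooth and
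both the rank and the Cartan rank of $\mfg_y$ are constant on $W$. Take
a slice at such a point. The ideal of $W$ in $\hat\cO_{X,x}$ is stable
under $\partial_t,\partial_{p_i},\partial_{q_i}$, so it is generated by
an ideal $I_0\subseteq B$. The subscheme $Y_0:=\Spec B/I_0$ has
dimension $\dim W-(2k-1)$ and satisfies:
\begin{itemize}
\item[(*)] $Y_0$ is smooth, and $\{B,B\}+Z(B)\subseteq I_0$. If $K$ is
  the fraction field of $B/I_0$, then the Lie algebra $\mfg_K$ has the
  same Cartan rank as $\mfg:=\mfm_B/\mfm_B^2$.
\end{itemize}
Here $\mfg_K$ has as $K$-basis the differentials of coordinates on $Y$,
and its bracket is $[df,dg]=d\{f,g\}|_{Y_0}$. The inclusion in (*) holds
by Proposition \ref{p:split}(b), since the rank on $W$ is $2k-1$. The
last condition holds because $\mfg_K$ is obtained by extension of
scalars from $\mfg_y$, for a point $y\in W$ specializing to $x$.

\subsection{A necessary condition on the weights}
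\begin{proposition}\label{p:resonance}
  Suppose that $W$ has generic rank $2k-1$ and carries a quotient $N$ of
  $M_\lambda(X)$. Let $x\in\supp N$ be a general point of $W$. Then
  $k+\lambda$ is a sum of weights at $x$ (the sum may be empty, and
  repetitions are allowed).
\end{proposition}
\begin{proof}
  Let $A:=\hat\cO_{X,x}$, and let $I:=I_0A$ be the ideal of $W$. The
  generator $e$ of $\hat N_x$ is nonzero and is killed by a power of
  $I$. Let $j\geq0$ be maximal with $eI^j\neq0$, and let $a\in I^j$. The
  coefficients of $Z$ lie in $I$, so $eaZ=0$. Also $eZ=(k+\lambda)e$, by
  \eqref{e:ideal}. From $Z\circ a=aZ+Z(a)$ we get
  \[
  e\cdot\bigl(Z(a)-(k+\lambda)a\bigr)=0.
  \]
  Hence $Z-k-\lambda$ is not surjective on $I^j/I^{j+1}$. It is
  $A$-linear there, as $Z(A)\subseteq I$. By Nakayama's lemma,
  $k+\lambda$ is an eigenvalue of $Z$ on $I^j/\mfm_AI^j$. This space is
  a quotient of $\Sym^j(I/\mfm_AI)$, and $I/\mfm_AI$ embeds in
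  $\mfm_B/\mfm_B^2$ because $Y$ and $Y_0$ are smooth.
\end{proof}

\section{Smooth Jacobi varieties}\label{s:smooth}
\subsection{Even subvarieties of a slice}
Let $(Y,Z)$ be a smooth slice of dimension $n$, and $V\subseteq Y$ an
integral closed subscheme with function field $K_V$. Vector fields on
$Y$ restrict along $V$ to elements of $K_V^n$. Let $E_V\subseteq K_V^n$
be the span of the restrictions of the Hamiltonian vector fields.

\begin{definition}
  We call $V$ \emph{even} if $Z|_V\notin E_V$. We call it
  \emph{degenerate} if some vector field tangent to $V$ has restriction
  outside $E_V+K_V\cdot Z|_V$.
\end{definition}

We do not require $V$ to be invariant. Neither notion changes if a
Hamiltonian vector field is added to $Z$.

\begin{lemma}\label{l:translate}
  Let $(Y,Z)$ be a slice at $x\in X$. If $Y$ has an even subscheme, then
  $x\in X_\even$. If it has one which is even and degenerate, then $X$
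  does not have finitely many even leaves.
\end{lemma}
\begin{proof}
  Let $V$ be even, let $\tilde K$ be the fraction field of
  $\cO_V[\![t,p_i,q_i]\!]$, and let $y\in X$ be the point given by the
  kernel of $\cO_X\to\tilde K$. It specializes to $x$. By Proposition
  \ref{p:split}(b), its rank is $i=(2k-1)+\dim E_V+1$. This is even,
  since $\dim E_V$ is the rank of a skew-symmetric matrix. So
  $x\in X_\even$.

  Now suppose that $\dim X_i\leq i$. Then $X_i$ is smooth and $H(X)$
  spans its tangent bundle. A vector field on $Y$ tangent to $V$ induces
  a derivation $\cO_X\to\tilde K$ killing the ideal of $y$, and hence a
  tangent vector to $X_i$. It thus lies in the $\tilde K$-span of
  $H(X)$. By Proposition \ref{p:split}(b), $V$ is not degenerate.
\end{proof}

Theorems \ref{t:main} and \ref{t:weights} will be deduced in \S
\ref{ss:proofs} from the following statement.

\begin{theorem}\label{t:local}
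  Let $(Y,Z)$ be a smooth slice, and let $Y_0\subseteq Y$ satisfy (*).
  Suppose that $\mfg$ is not nilpotent, or that some weight does not lie
  in $\bQ_{\leq0}$. Then $Y$ has an even subscheme. If $\dim Y_0>0$, it
  has one which is even and degenerate.
\end{theorem}

\subsection{Weight decompositions}\label{ss:wts}
We will use the Jordan decomposition of formal vector fields twice, in
the following form. Let $\delta$ be a derivation of $B$ with
$\delta(B)\subseteq I_0$, such that $\delta-\varepsilon$ is a derivation
of the bracket for a constant $\varepsilon$. Let $B_a$ consist of the
elements whose image in each finite-dimensional Poisson algebra
$B/\mfm_B^N$ lies in the generalized $a$-eigenspace of $\delta$. Every
element of $B$ is uniquely a convergent sum of such homogeneous
elements, and
\[
\delta(B_a)\subseteq B_a,\qquad B_aB_b\subseteq B_{a+b},\qquad
\{B_a,B_b\}\subseteq B_{a+b-\varepsilon}.
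\]
For $a\neq0$, $\delta$ is invertible on $B_a$, so $B_a\subseteq I_0$.
Since $I_0$ is closed and $\delta$-stable, we can choose homogeneous
coordinates on $Y$ of which some generate $I_0$. Then $B_a$ consists of
the power series all of whose monomials have degree $a$.

The Lie algebra $\mfg_K$ is graded by the degrees of the coordinates. If
$f\in B_a$, then $df|_{Y_0}$ has degree $a$: the derivative of $f$ by a
coordinate of degree $b\neq a$ lies in $B_{a-b}\subseteq I_0$.

\subsection{The nilpotent case}
\begin{lemma}\label{l:nilp}
  The conclusion of Theorem \ref{t:local} holds if $\mfg_K$ is nilpotent
  and some weight does not lie in $\bQ_{\leq0}$.
\end{lemma}
\begin{proof}
  Apply \S \ref{ss:wts} with $\delta=Z$ and $\varepsilon=1$, so that the
  degrees of the coordinates are the weights. Let $v_1,\ldots,v_m$ be
  the coordinates along $Y_0$; they have weight zero, and the other
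  coordinates generate $I_0$.

  Choose an injective $\bQ$-linear map $\ell$ from the $\bQ$-span of $1$
  and the weights to $\bR$, such that $\ell(1)=1$ and $\ell$ is positive
  on some weight. This is possible by the hypothesis. Let $w$ be the
  weight on which $\ell$ is largest, and $z_1,\ldots,z_c$ the
  coordinates of weight $w$. Let $V$ be cut out by all coordinates other
  than the $v_i$ and $z_i$, so that $\cO_V=\bk[\![v,z]\!]$.

  If $f\in B_a\cap I_0$ and $f|_V\neq0$, then $f|_V$ is homogeneous of
  some degree $d\geq1$ in the $z_i$, and $a=dw$. Let $y$ be any
  coordinate on $Y$, of weight $a$, so that $\ell(a)\leq\ell(w)$. All
  brackets and all values of $Z$ lie in $I_0$, so we obtain:
  \begin{itemize}
  \item[(1)] $\{y,v_i\}|_V=0$ and $Z(v_i)|_V=0$, because
    $\ell(a-1)<\ell(w)$ and $0<\ell(w)$.
  \item[(2)] $\{y,z_i\}|_V$ is linear in $z_1,\ldots,z_c$, because
    $\ell(a+w-1)<2\ell(w)$. It vanishes unless $a=1$.
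  \item[(3)] $Z(z_i)|_V$ is linear in $z_1,\ldots,z_c$.
  \end{itemize}
  Let $P:=\bigoplus_iKz_i\subseteq K_V$. By (2) and (3), we can define
  $K$-linear operators $T_y$ and $T_Z$ on $P$ by
  $T_y(z_i):=\{y,z_i\}|_V$ and $T_Z(z_i):=Z(z_i)|_V$.

  Identify $P$ with the weight $w$ part of $\mfg_K$, by
  $z_i\mapsto dz_i$. If $y$ has weight one, then $T_y=\ad(dy)$, and
  otherwise $T_y=0$. The weight one part of $\mfg_K$ is a Lie
  subalgebra, and it acts on $P$ by nilpotent operators. By Engel's
  theorem, some nonzero $\zeta=\sum_ic_iz_i\in P$ is killed by every
  $T_y$. On the other hand, $T_Z$ is invertible: its matrix has entries
  in $\bk[\![v]\!]$, and at $v=0$ its only eigenvalue is $w\neq0$.

  Therefore the covector $\sum_ic_i\,dz_i$ annihilates $E_V$, while its
  value on $Z|_V$ is $T_Z(\zeta)\neq0$. So $V$ is even. If $m>0$, then
  by (1), $dv_1$ annihilates $E_V$ and $Z|_V$. It does not annihilate
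  $\partial/\partial v_1$, which is tangent to $V$. So $V$ is
  degenerate.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}
If $\mfg$ is nilpotent, then so is $\mfg_K$, since they have the same
dimension and Cartan rank. In this case Lemma \ref{l:nilp} applies. So
suppose that $\mfg$ is not nilpotent. We will pass to the fixed locus of
a torus of Poisson automorphisms. (That fixed loci inherit a Poisson
structure is a familiar fact; cf.~\cite{Xu}.)

Choose $h\in\mfm_B$ whose image in $\mfg$ is regular. Apply \S
\ref{ss:wts} with $\delta=\{h,-\}$ and $\varepsilon=0$. We write
$B^\mu$, $\mfg^\mu$, and $\mfg_K^\mu$ for the resulting homogeneous
components. Note that $h\in B^0$.

We first arrange that $Z$ preserves each $B^\mu$. Write
$(Z-1)h=\sum_\mu h_\mu$ with $h_\mu\in B^\mu$, and set
$g:=\sum_{\mu\neq0}(\delta|_{B^\mu})^{-1}h_\mu$. Replace $Z$ by
$Z+\{g,-\}$; this affects neither (*) nor the desired conclusion. Now
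$(Z-1)h=h_0$, so $[Z,\delta]=\{h_0,-\}$ preserves each $B^\mu$. For
$\mu\neq\nu$, the component of $Z$ from $B^\mu$ to $B^\nu$ then commutes
with $\delta$. It is therefore zero, as one sees modulo each $\mfm_B^N$.

Let $F\subseteq Y$ be cut out by the coordinates of nonzero degree. It is
smooth and contains $Y_0$. Its ideal $I_F$ is generated by the $B^\mu$
with $\mu\neq0$, so it is preserved by $Z$ and by the Hamiltonian vector
fields of elements of $B^0$. Hence $\cO_F=B^0/(B^0\cap I_F)$ is a Poisson
algebra, and $(F,Z|_F)$ is a smooth slice. Its Lie algebras at the origin
and at the generic point of $Y_0$ are $\mfg^0$ and $\mfg_K^0$. We check
the hypotheses of Lemma \ref{l:nilp} for $F$.

The operator $\ad(dh)$ preserves each $\mfg_K^\mu$. For $\mu\neq0$ it is
invertible there, since this holds at the origin. So its generalized
kernel lies in $\mfg_K^0$. But $\dim\mfg_K^0=\dim\mfg^0$ is the Cartan
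rank of $\mfg$, which equals that of $\mfg_K$. It follows that $dh$ is
regular in $\mfg_K$, with generalized kernel $\mfg_K^0$. Thus $\mfg_K^0$
is nilpotent, as is $\mfg^0$.

Since $\mfg$ is not nilpotent, $\mfg^\mu\neq0$ for some $\mu\neq0$. For
$a\in\mfg^0$, put $\chi(a):=\tr(\ad a|_{\mfg^\mu})$. Then
$\chi(dh)=\mu\dim\mfg^\mu\neq0$. The derivation $D:=Z-1$ of $\mfg$
preserves $\mfg^0$ and $\mfg^\mu$, so
\[
\chi(Da)=\tr\bigl([D,\ad a]|_{\mfg^\mu}\bigr)=0.
\]
Therefore $D$ is not surjective on $\mfg^0$. In other words, $1$ is a
weight of $F$.

By Lemma \ref{l:nilp}, there is $V\subseteq F$ which is even in $F$, and
degenerate in $F$ if $\dim Y_0>0$. It remains to see that the same holds
in $Y$. Write $K_V^n=T\oplus T'$, according to the coordinates of zero
and nonzero degree. Along $V$, the Hamiltonian vector fields of the
coordinates of degree zero lie in $T$, and span the space $E_V$ computed
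in $F$. Those of the other coordinates lie in $T'$, because
$\{B^\mu,B^0\}\subseteq I_F$ for $\mu\neq0$. Finally, $Z|_V\in T$, and
every vector field on $F$ extends to one on $Y$ tangent to $F$. So both
properties pass from $F$ to $Y$. \qed

\subsection{Proof of Theorems \ref{t:main} and \ref{t:weights}}
\label{ss:proofs}
For Theorem \ref{t:weights}, take a slice at $x$ and let $Y_0$ be its
closed point, so that (*) is automatic. Since $x\notin X_\even$, the
slice has no even subscheme, by Lemma \ref{l:translate}. Now apply
Theorem \ref{t:local}.

For Theorem \ref{t:main} we need one more statement.

\begin{proposition}\label{p:key}
  Let $X$ and $\lambda$ be as in Theorem \ref{t:main}. Suppose that $W$
  has odd generic rank and carries a quotient of $M_\lambda(X)$. Then
  $W\subseteq X_\even$. If $X$ has finitely many even leaves, then $W$
  is not degenerate.
\end{proposition}
\begin{proof}
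  Let $2k-1$ be the generic rank, and let $x$ be a general point of $W$
  in the support of the quotient. As $k\geq1$, the assumption on
  $\lambda$ gives $k+\lambda\notin\bQ_{\leq0}$. By Proposition
  \ref{p:resonance}, some weight at $x$ does not lie in $\bQ_{\leq0}$.
  Apply Theorem \ref{t:local} to the subscheme $Y_0$ of \S
  \ref{ss:isotropy}, which has positive dimension exactly when $W$ is
  degenerate. Lemma \ref{l:translate} gives both assertions, since such
  points $x$ are dense in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
  (a) Proposition \ref{p:even}, applied to the components of
  $\overline{X_i}$ for even $i$, shows that
  $X_\even\subseteq\supp M_\lambda(X)$. Conversely, every component of
  the support carries a quotient. If its generic rank is even, it lies
  in $X_\even$ by definition. Otherwise it does by Proposition
  \ref{p:key}.

  (b) Conditions (ii) and (iii) are equivalent by Lemma \ref{l:gens} and
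  Proposition \ref{p:converse}, and (ii) implies (i) by Proposition
  \ref{p:even}. Suppose that (i) holds and (ii) fails, and take $N$ and
  $W$ as in Lemma \ref{l:nonhol}. Then $W$ is invariant. It is
  degenerate, since $N$ is not holonomic near any point of $W$. By (i),
  its generic rank is odd. This contradicts Proposition \ref{p:key}.
\end{proof}

\subsection{Examples and consequences}\label{ss:cons}
\begin{example}
  Let $Y=\Spec\bk[x,y,z]$, with $\{y,z\}=x$ and $x$ central, and let
  $Z=-x\partial_x$. Give $X=\bA^1\times Y$ the structure
  \eqref{e:model}. The only even leaf is $\{x\neq0\}$, and its
  complement is a two-parameter family of one-dimensional leaves. So
  Theorem \ref{t:main} applies, although the finiteness theorem of
  \cite{ES} does not. Here the result can be seen directly. The right
  ideal of $M_0(X)$ is generated by $\partial_t$, $x\partial_y$,
  $x\partial_z$, and $x\partial_x+1$. It contains
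  $\partial_y=(x\partial_x+1)\partial_y-(x\partial_y)\partial_x$, and
  likewise $\partial_z$.
\end{example}

Now let $Y$ be any affine Poisson scheme with a Liouville vector field
$Z$ acting diagonalizably on $\cO_Y$. Put $X=\bG_m\times Y$, with
$u=\tau\partial_\tau$. For $f,g\in\cO_Y$ of weights $\alpha,\beta$, we
have
\[
\xi^\lambda_{\tau^af}(\tau^bg)=\tau^{a+b}\Bigl(\{f,g\}
+\bigl(a(\beta-\lambda)+b(1-\alpha)\bigr)fg\Bigr).
\]
Taking $a=0$ and $f=1$ shows that $\tau^b\cO_Y$ vanishes in
$C_\lambda(X)$ for $b\neq0$. The remaining relations are
$\{f,g\}+a(\alpha+\beta-1-\lambda)fg$, for $a\in\bZ$. Hence
\begin{equation}\label{e:hp0}
  C_\lambda(\bG_m\times Y)\cong\HP_0(\cO_Y)_{1+\lambda},
\end{equation}
the part of weight $1+\lambda$ in $\HP_0(\cO_Y)=\cO_Y/\{\cO_Y,\cO_Y\}$.
Theorem \ref{t:main} thus gives a finiteness statement for Poisson
varieties with infinitely many symplectic leaves. The grading below need
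not be positive.

\begin{corollary}
  Let $Y$ be a smooth affine Poisson variety with a $\bG_m$-action for
  which the bracket has negative degree. Let $Y'_r$ be the locus where
  the Poisson bivector has rank $r$ and its image does not contain the
  Euler vector field. If $\dim Y'_r\leq r+1$ for all $r$, then
  $\HP_0(\cO_Y)$ is finite-dimensional in each positive degree. If every
  $Y'_r$ is empty, it vanishes in positive degrees.
\end{corollary}

\begin{remark}
  Let $\mathfrak a$ be a finite-dimensional Lie algebra, and suppose that
  the Euler vector field is tangent to the coadjoint orbits at all points
  near $\phi\in\mathfrak a^*$. Theorem \ref{t:weights}, applied to
  $\bA^1\times\mathfrak a^*$, shows that the stabilizer of $\phi$ in
  $\mathfrak a$ is nilpotent.
\end{remark}

\section{Singular Jacobi schemes}\label{s:sing}
\subsection{Contact leaves and Poisson traces}
A \emph{Poisson trace} on a slice $(\Spec B,Z)$ is a linear functional
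$\phi$ on $B$ which vanishes on $\{B,B\}$ and on some power of $\mfm_B$.
It has \emph{weight} $\nu$ if $\phi\circ Z=\nu\phi$.

\begin{proposition}\label{p:leaf}
  Let $L$ be a leaf of dimension $2k-1$ of an affine Jacobi scheme $X$,
  and take a slice at any $x\in L$. Then $L$ carries a quotient of
  $M_\lambda(X)$ if and only if the slice has a nonzero Poisson trace of
  weight $k+\lambda$.
\end{proposition}
\begin{proof}
  Shrink $X$ around $x$ so that $L$ is closed, with ideal $I$. Let $M_j$
  be the quotient of $M_\lambda(X)$ by the submodule generated by
  $eI^j$. Its singular support lies in the conormal bundle of $L$, so it
  is the direct image of a local system on $L$. Every quotient supported
  on $L$, over any open subset, factors through some $M_j$. So $L$
  carries a quotient if and only if some $M_j$ has nonzero completion at
  $x$.

  Choose formal coordinates on the ambient affine space which restrict to
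  $t,p_i,q_i$ and to generators $y_1,\ldots,y_l$ of $\mfm_B$. The ideal
  of $L$ in $\hat\cO_{X,x}$ is stable under
  $\partial_t,\partial_{p_i},\partial_{q_i}$, so for reasons of dimension
  it is generated by $\mfm_B$. Let $Q_j$ be the quotient of the ring of
  differential operators on $\bk[\![y]\!]$ by the right ideal generated
  by the equations of $Y$, the $j$-th power of the maximal ideal, and
  lifts of the $\pi_Y(db,-)$ and of $Z-k-\lambda$. It is a finite direct
  sum of copies of the module $\delta_0$ of distributions supported at
  the origin. The homomorphisms $Q_j\to\delta_0$ are the Poisson traces
  of weight $k+\lambda$ vanishing on $\mfm_B^j$.

  If there is no nonzero such trace, then $Q_j=0$, and the completion of
  $M_j$ vanishes by Proposition \ref{p:split}(b). If $\phi$ is one, then
  $dt\,dp\,dq\otimes\phi$ is a nonzero element of
  $\Omega_{\hat L_x}\otimes_\bk\delta_0$ killed by $I^j$ and by the
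  operators \eqref{e:ideal}. So the completion of $M_j$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sing}(a)]
  The listed subvarieties lie in the support, by Propositions
  \ref{p:even} and \ref{p:leaf}. Conversely, a component of the support
  is invariant, so it is the closure of a leaf, and that leaf carries a
  quotient. If its dimension is odd, Proposition \ref{p:leaf} applies.
\end{proof}

\subsection{Counterexamples}
The first example proves Theorem \ref{t:sing}(b).

\begin{example}\label{ex:a2}
  Let $Y$ be the surface $xy=z^3$, with
  \[
  \{z,x\}=x,\qquad\{z,y\}=-y,\qquad\{x,y\}=-3z^2,\qquad
  Z=x\partial_x+2y\partial_y+z\partial_z.
  \]
  The Jacobi threefold $X=\bG_m\times Y$ is normal and has two leaves, of
  dimensions one and three. All brackets on $Y$ lie in the ideal
  $(x,y,z^2)$, so $z$ is a nonzero element of weight one in
  $\HP_0(\cO_Y)$. By \eqref{e:hp0}, $C_0(X)\neq0$. Hence $M_0(X)\neq0$,
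  although $X_\even$ is empty.

  Next adjoin to $\cO_Y$ a Poisson central variable $c$ of weight zero.
  The resulting normal fourfold still has odd rank everywhere. By
  \eqref{e:hp0}, the elements $c^jz$, $j\geq0$, are linearly independent
  in its space of coinvariants.
\end{example}

\begin{remark}
  One can see here where the proof of Theorem \ref{t:local} needs
  smoothness. For $h=z$, the fixed locus is $F=\Spec\bk[z]/(z^3)$. The
  weight $1$ does occur on its cotangent space, but $F$ contains no
  curve along which $Z$ could leave the symplectic leaves.
\end{remark}

\begin{example}
  More generally, let $Y=\bA^2/\Gamma$ be a du Val singularity, with $Z$
  half the Euler vector field of $\bA^2$. By \cite{AL}, $\HP_0(\cO_Y)$ is
  the Jacobian algebra of the equation of $Y$. Its weights are the
  numbers $m_i-1$, where the $m_i$ are the exponents of the corresponding
  root system. So $M_0(\bA^{2k-1}\times Y)\neq0$ if and only if $k+1$ is
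  an exponent.
\end{example}

\begin{example}
  Smoothness cannot be dropped from Theorem \ref{t:main} for any
  $\lambda$. Let $\cO_Y=\bk+(x,y)^3\subseteq\bk[x,y]$, with $\{x,y\}=1$
  and $Z=ax\partial_x+(1-a)y\partial_y$, where $3a=1+\lambda$. Then
  $\bG_m\times Y$ has odd rank everywhere. All brackets on $Y$ lie in
  $(x,y)^4$, so $x^3$ is nonzero in $C_\lambda(\bG_m\times Y)$. As in
  Example \ref{ex:a2}, a central variable makes this space
  infinite-dimensional.
\end{example}

\begin{example}\label{ex:lambda}
  Finally, let $\lambda\leq-1$ be rational, and write $\lambda=-k-j/b$
  with integers $k\geq1$ and $0\leq j<b$. Take $Y=\bA^2$, with
  $\{x,y\}=x^{b+1}$ and $Z=-\frac1b x\partial_x$. The Jacobi variety
  $X=\bA^{2k-1}\times Y$ is smooth, and its rank is $2k+1$ where
  $x\neq0$ and $2k-1$ where $x=0$. For each $c\in\bk$, the coefficient of
  $x^j$, evaluated at $y=c$, is a Poisson trace at $(0,c)$ of weight
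  $-j/b=k+\lambda$. By Proposition \ref{p:leaf}, each of the infinitely
  many leaves $\bA^{2k-1}\times\{(0,c)\}$ carries a quotient of
  $M_\lambda(X)$. So $M_\lambda(X)$ has infinite length. It is nonzero
  and not holonomic, although $X$ has no even leaves.
\end{example}

\end{document}
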